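\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Lb}{\underline L}
\newcommand{\mm}{\mathbf m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
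\numberwithin{equation}{section}

\begin{document}

\title[Pointwise decay beyond small perturbations]{Pointwise decay for the energy-critical wave equation: large perturbations and large focusing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looi proved sharp pointwise decay for the quintic wave equation on small nonstationary perturbations of Minkowski space, with small data in the focusing case. We prove the same rate for defocusing solutions of any size on a class of arbitrarily large perturbations, and, on small perturbations, for focusing solutions below the ground state. On any background with local energy decay, we show that a solution decays at this rate if and only if one Strichartz norm is finite. No regularity under the scaling vector field is needed. We also show that local energy decay alone does not force large defocusing solutions to decay, even when the operator is stationary.
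\end{abstract}

\maketitle

\section{Introduction}

This article concerns the late-time behaviour of large solutions of the quintic wave equation on time-dependent, asymptotically flat backgrounds. Let
\begin{equation}\label{Pdef}
P=\pa_\alpha g^{\alpha\beta}(t,x)\pa_\beta+g^\omega(t,x)\Delta_\omega+B^\alpha(t,x)\pa_\alpha+V(t,x)\quad\text{on }\R^{1+3},
\end{equation}
where $\Delta_\omega$ is the spherical Laplacian. The flat model is $\Box=-\pa_t^2+\Delta$. The Cauchy problem is
\begin{equation}\label{eq}
P\phi=\mu\phi^5,\qquad(\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1),\qquad\mu\in\{-1,0,1\},
\end{equation}
and $\mu=1$ is the defocusing sign.

Looi \cite{L2} obtained the rate $\jb{t+r}^{-1}\jb{t-r}^{-1-\min(\sigma,2)}$, where $\sigma$ measures the decay of the coefficients. His theorem has three restrictions: $P-\Box$ is small, focusing data are small, and the coefficients are regular under the scaling vector field. Theorem \ref{main} relaxes all three. It is natural to hope that the smallness of $P-\Box$ can simply be replaced by local energy decay, as it can for the linear problem. Theorem \ref{counter} shows that it cannot.

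\subsection*{History of the problem}
For $P=\Box$, defocusing solutions are global and scatter \cite{Gri,SS,BS,BG}. Kenig and Merle \cite{KM} proved the same for focusing solutions below the ground state. With variable coefficients, global existence for the defocusing equation is due to Ibrahim--Majdoub \cite{IM} and Zhou--Lai \cite{ZL}. Looi and Tohaneanu \cite{LT} proved scattering for small time-dependent perturbations of the metric. For large stationary geometries, see Lafontaine--Laurent \cite{LL} on the exterior of two convex obstacles.

Sharp linear decay was deduced from local energy decay in \cite{Tat,MTT,L1}, and the method was applied to nonlinear equations in \cite{L2,L3}. Luk--Oh \cite{LO} and Looi--Xiong \cite{LX} obtained precise tails; the theorem of \cite{LO} starts from assumed weak decay of the solution. Hintz \cite{Hin} treats small solutions on Kerr. In these works the background is stationary, or regular under scaling, so that its time derivative is $O(1/t)$ on compact sets.

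\subsection*{Statement of the main theorem}
Put $r=|x|$, $u=t-r$, $v=t+r$ and $L=\pa_t+\pa_r$. Let $\pa$, $\Omega$ and $S=t\pa_t+r\pa_r$ denote the translations, rotations and scaling. Fix \emph{either} of the families
\[
Z=(\pa,\Omega)\qquad\text{or}\qquad Z=(\pa,\Omega,S).
\]
We write $w_J=Z^Jw$ and $w_{\le m}=(w_J)_{|J|\le m}$. The notation $w\in S^Z(f)$ means $|w_J|\ls_Jf$ for all $J$.

\subsubsection*{Assumptions on $P$}
Let $\mm$ be the Minkowski metric and $h=g-\mm$. Let $\tilde h$ be obtained by adding $g^\omega(r^2\delta^{ij}-x^ix^j)$ to $h^{ij}$, so that $P=\pa_\alpha(\mm+\tilde h)^{\alpha\beta}\pa_\beta+B^\alpha\pa_\alpha+V$. We assume that $\mm+\tilde h$ is uniformly Lorentzian, with uniformly spacelike time slices. For some $\sigma>0$ we assume
\begin{gather}
h,B\in S^Z(\jr^{-1-\sigma}),\qquad V,g^\omega\in S^Z(\jr^{-2-\sigma}),\qquad g^\omega\text{ radial},\label{H1}\\
Lh\in S^Z(\ju r^{-2-\sigma}),\quad\pa B\in S^Z(r^{-2-\sigma})\quad\text{in }\cW:=\{\ju\le r/2\}.\label{H2}
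\end{gather}
With $A_R=\{R\le\jr\le2R\}$ for dyadic $R\ge1$, set
\[
\|P-\Box\|=\sum_R\sup_{\R_+\times A_R}\big(|\tilde h|+\jr|\pa\tilde h|+\jr^2|\pa^2\tilde h|+\jr|B|+\jr^2|V|\big).
\]
The quantity $\|P-P_0\|$ is defined likewise from the differences of the coefficients.

\begin{definition}\label{star}
Let $P_0$ be as above, with $B=V=0$ and $\|P_0-\Box\|<\infty$. Let $p=(\mm+\tilde h)^{\alpha\beta}\xi_\alpha\xi_\beta$, where $(\xi_\alpha)=(\tau,\xi)$. We call $P_0$ \emph{star-shaped} if $\sup_x|\pa_t\tilde h(t,x)|\to0$ as $t\to\infty$ and, for some constants $c>0$ and $0<\theta<1$,
\begin{equation}\label{starineq}
p|_{\tau=0}\ge c|\xi|^2,\qquad\tfrac12(\xi\cdot\pa_\xi-x\cdot\pa_x)p-\theta p\ge c(\tau^2+|\xi|^2).
\end{equation}
\end{definition}

Let $W=(1+r^2/3)^{-1/2}$ be the ground state, and let $E_-(\phi_0,\phi_1)=\int\frac12|\nabla\phi_0|^2+\frac12\phi_1^2-\frac16\phi_0^6$. Local energy decay and the space $LE^1$ are defined in Section \ref{ss:LED}.

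\begin{theorem}[Main theorem]\label{main}
Let $\kappa=\min(\sigma,2)$, $0<\eta\le1+\kappa$ and $m\in\mathbb N$. Let $N=N(m,\sigma,\eta)$ be sufficiently large. Let $P$ satisfy \eqref{H1} and \eqref{H2}, and let $\phi$ solve \eqref{eq} with
\begin{equation}\label{data}
|\phi_{\le N}(0,x)|+\jr|\pa\phi_{\le N}(0,x)|\le A\jr^{-1-\eta}.
\end{equation}
Consider the bounds, for all $t\ge0$,
\begin{equation}\label{decay}
|\phi_{\le m}|\ls\frac{A}{\jv\ju^{\eta}},\qquad|\pa\phi_{\le m}|\ls\frac{A}{\jr\ju^{1+\eta}}.
\end{equation}
\begin{enumerate}
\item Let $\mu\in\{0,1\}$, let $P_0$ be star-shaped, and let $\|P-P_0\|\le\eps(P_0,N)$. Then every global solution obeys \eqref{decay}, whatever the size of the data.
\item Let $\mu=-1$, $e>0$ and $\|P-\Box\|\le\eps(e,N)$. If
\begin{equation}\label{below}
E_-(\phi_0,\phi_1)\le E_-(W,0)-e,\qquad\|\nabla\phi_0\|_{L^2}<\|\nabla W\|_{L^2},
\end{equation}
then $\phi$ is global and obeys \eqref{decay}.
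\item Let $P$, of any size, satisfy local energy decay of order $N$, and let $\mu\in\{-1,0,1\}$.
\begin{enumerate}
\item A global solution obeys \eqref{decay} if and only if $\phi\in L^4(\R_+;L^{12})$.
\item If $\mu=0$, or if $\|\pa\phi_{\le1}(0)\|_{L^2}$ is small, then $\phi$ is global and obeys \eqref{decay}.
\item If $\mu=1$ and $\|P-\Box\|<\infty$, a global solution obeys \eqref{decay} if and only if $\phi\in LE^1$.
\end{enumerate}
\end{enumerate}
The constant in \eqref{decay} depends on $P,m,\eta$ and on upper bounds for $A$ and $\|\phi\|_{L^4L^{12}}$.
\end{theorem}

For the global existence of defocusing solutions, see \cite[Theorem 1.1 and the discussion following it]{ZL}.

\begin{theorem}[Local energy decay is not enough]\label{counter}
For each of the following operators, the defocusing equation has a solution with $C_c^\infty$ data that does not tend to zero in the unit ball.
\begin{enumerate}
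\item An operator $P=k^{-1}\Box$, where $k(t,x)\ge1$ is bounded with all its derivatives and equals $1$ for $r\ge1$. It satisfies \eqref{H1} and \eqref{H2} for $Z=(\pa,\Omega)$, and local energy decay of every order.
\item For any given $N$, a stationary operator that equals $\Box$ outside a ball and satisfies local energy decay of order $N$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{L2}]
Take $Z=(\pa,\Omega,S)$. Since $rL=S-u\pa_t$, condition \eqref{H2} follows from \eqref{H1} and the hypothesis $\pa_tB\in S^Z(\jr^{-2-\sigma})$ of \cite{L2}. Thus \cite[Theorem 1.1]{L2} is contained in part (1) with $P_0=\Box$ together with part (2). Here we read its smallness assumption as including $g^\omega$, and as depending on $N$.

The weight on the data in \cite{L2} needs a correction. The condition $\jr^{1/2+\kappa}\pa\phi_{\le N}(0)\in L^2$ gives \eqref{data}, with fewer vector fields, only for $\eta=\kappa$. To reach $\eta=1+\kappa$ one takes the weight $\jr^{3/2+\kappa}$. The decay in \eqref{data} is necessary, since it is \eqref{decay} at $t=0$.
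\end{remark}

\begin{remark}[Examples]
The operator $-\pa_t\mathfrak n\pa_t+\Delta$ satisfies \eqref{starineq}, with $\theta$ close to $1$, whenever $\inf(2\mathfrak n+r\pa_r\mathfrak n)>0$. This is the Herglotz condition. It puts no bound on the size of $\mathfrak n$, and for $\mathfrak n=\mathfrak n(r)$ it is equivalent to the absence of trapping. The decay of $\pa_t\tilde h$ in Definition \ref{star} is automatic when $S\in Z$. When $Z=(\pa,\Omega)$, the coefficients of $P$ may oscillate forever, for example periodically. We do not claim that Definition \ref{star} is the weakest hypothesis under which part (1) holds.
\end{remark}

\begin{remark}[Sharpness]
For $P=\Box$ the exponent $\eta=3$ is attained; see \cite{SBCR,LO}. For $\sigma\le2$, take $P=\Box+V$ with $V=\eps\jr^{-2-\sigma}$, and data $(0,f)$ with $f\ge0$ a very small radial bump. Then \eqref{decay} gives $V-\mu\phi^4\ge V/2$. By positivity of the fundamental solution, $\phi$ dominates the first Picard iterate for the potential $V/2$. That iterate is $\gtrsim v^{-1}u^{-1-\sigma}$ for large $u$, by \eqref{rep} below. So the range of $\eta$ is optimal.
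\end{remark}

\subsection{Outline of the paper and strategy of the proof}
\begin{itemize}
\item Section \ref{s:not} fixes notation.
\item Section \ref{s:ptw} turns local energy decay into an estimate that is uniform in time.
\item Section \ref{s:prelim} proves the spacetime bounds for large solutions and reduces Theorem \ref{main} to a linear statement.
\item Sections \ref{s:ext} and \ref{s:int} prove that statement outside and inside the light cone. The iteration follows the general plan of \cite{MTT,L1,L2}.
\item Section \ref{s:counter} proves Theorem \ref{counter}.
\end{itemize}

\subsubsection*{Main ideas of the proof}
For defocusing solutions we modify the Morawetz multipliers used in \cite{MS,LT}. Because the power is critical, the nonlinear term has the good sign for every $\theta\in(0,1)$. We then prove decay of the potential energy by a version of the argument of \cite{BS,LT} that needs no flux estimate on a cone. For focusing solutions we combine Bourgain's subdivision of the time axis \cite{Bou} with weak limits as in \cite{BG}. Each bubble solves the flat equation, and Bessel's inequality bounds the number of bubbles.

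A bound in $\dot H^{1-\delta}$ then replaces the $r^\gamma$ estimate of \cite{L2}. It works for both signs and lets us treat $\phi^4$ as a potential. To avoid the scaling field, we use the idea behind Jaffard's lemma \cite{Jaf}, that off-diagonal decay of a matrix passes to its inverse. A related Wiener argument for stationary potentials appears in \cite{BeG}.

The first example in Theorem \ref{counter} is a parametric resonance, as in \cite{CPR,PT}. In those works the linear equation is itself unstable, whereas here its solutions are exactly the free waves.

\subsection{Local energy decay (LED) estimates}\label{ss:LED}
On a time interval $I$, which is $\R_+$ unless indicated, set
\begin{gather*}
\|w\|_{LE^1}=\sup_RR^{-1/2}\big\||\pa w|+\jr^{-1}|w|\big\|_{L^2(I\times A_R)},\qquad\|f\|_{LE^*}=\sum_RR^{1/2}\|f\|_{L^2(I\times A_R)},\\
\|w\|_{\cE}=\|w\|_{LE^1}+\|\pa w\|_{L^\infty L^2},\qquad\cN=LE^*+L^1L^2.
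\end{gather*}
We say that $P$ satisfies \emph{LED of order $N$} if, for $0\le k\le N$ and uniformly in $T$,
\begin{equation}\label{LED}
\|\pa^{\le k}w\|_{\cE[0,T]}\ls\|\pa\pa^{\le k}w(0)\|_{L^2}+\|\pa^{\le k}Pw\|_{\cN[0,T]}.
\end{equation}
Estimates of this type for large nonstationary perturbations are studied in \cite{MST,KMc,AT}. In parts (1) and (2) of Theorem \ref{main}, \eqref{LED} is proved below.

\section{Notation}\label{s:not}

Put $\Lb=\pa_t-\pa_r$, $\tilde u=t-\jr$ and $\Sigma_j=\{|u-j|\le2\}$. Note that $|u-\tilde u|\le1$, and that $\jv\sim\ju+\jr$ for $t\ge0$. Set
\[
Q=P-\Box,\qquad\cM_mw=|w_{\le m}|+\jr|\pa w_{\le m}|.
\]
By \eqref{H1} and $|\Omega w|\ls r|\pa w|$,
\begin{equation}\label{Q}
|(Qw)_{\le m}|\ls\jr^{-2-\sigma}\cM_{m+1}w,\qquad\|(Qw)_{\le m}\|_{LE^*}\ls\|w_{\le m+1}\|_{LE^1}.
\end{equation}
We use the identities $\Box S=(S+2)\Box$ and $r\Box w=-\Lb L(rw)+r^{-1}\Delta_\omega w$. We also use $[S,L]=-L$ and, for $r\ge1$, $[\pa_i,L]\in S^Z(r^{-2})\Omega$.

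Solutions are understood to have $\phi_{\le N}\in L^\infty_{loc}\dot H^1$ and $\pa\phi_{\le N}\in L^\infty_{loc}L^2$, as provided by the local theory. Let $\cC$ be the class of smooth functions that vanish for $t\le0$ and have compact support on bounded time intervals. The forward solution operators $\Box^{-1}$ and $P^{-1}$ preserve $\cC$. We write $\cK(t)=\sin(t|D|)/|D|$.

\subsubsection*{The symbols $n$ and $N$}
The integer $n$ counts lost vector fields and may change from line to line. Each argument that loses vector fields has a number of steps depending only on $m,\sigma,\eta$. So all estimates are used, and asserted, only up to a finite order, and $N$ is chosen at the end.

\section{From local energy decay to pointwise bounds}\label{s:ptw}

In this section $P$ satisfies \eqref{H1} and LED of order $N$.

\begin{lemma}\label{vf}
For $m\le N$ we have $\|w_{\le m}\|_{\cE[0,T]}\ls\|\pa w_{\le m}(0)\|_{L^2}+\|(Pw)_{\le m}\|_{\cN[0,T]}$.
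\end{lemma}

\begin{proof}
The difference $P\Omega^jS^kw-\Omega^j(S+2)^kPw$ is a sum of terms $Q'w'$, where $w'=\Omega^{j'}S^{k'}w$ with $j'\le j$, $k'\le k$ and $j'+k'<j+k$. Each $Q'$ has the form of $Q$ and obeys \eqref{H1}. It has no $\Delta_\omega$ term if $k'=k$, since $g^\omega$ is radial. With $i=m-j-k$,
\[
\|\pa^{\le i}Q'w'\|_{LE^*}\ls\|\pa^{\le i+1}w'\|_{LE^1}+\mathbf 1_{k'<k}\|\pa^{\le i}\Omega w'\|_{LE^1}.
\]
Apply \eqref{LED} to $\Omega^jS^kw$ and induct on $(k,j)$ in lexicographic order.
\end{proof}

\subsection{Estimates for the fundamental solution}
Let $F$ vanish for $t<0$, and let $w=\Box^{-1}F$. Write $u'=s-\rho$ and $v'=s+\rho$. Let $D=\{(s,\rho):u'\le u\le v'\le v\}$, and put
\[
H(s,\rho)=\sup_{|y|=\rho}|\Omega^{\le2}F(s,y)|,\qquad I(v,r)=\int_r^\infty\rho H(v-\rho,\rho)\,d\rho.
\]
For a function $p$ on $\R$, let $p^*(s)=\sup_{|s'-s|\le2}|p(s')|$ and $\|p\|_Y=\|p^*\|_{L^2}$.

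\begin{lemma}\label{flat}
We have
\begin{align}
|w|+r|\pa w|&\ls I(v,r)+I(u,0)+\int_0^\infty\rho H(u+\rho,\rho)\,d\rho+\iint_D\Big(1+\frac\rho r\Big)H\,ds\,d\rho,\label{flat1}\\
|L(rw)|&\ls I(v,r)+r^{-2}\iint_D(u-u')(v'-u)H\,ds\,d\rho.\label{flat2}
\end{align}
Consequently there is a function $p$ such that, for both $X=Y$ and $X=L^\infty$,
\begin{equation}\label{flat3}
|w|+r|\pa w|\ls I(v,r)+p(u),\qquad\|p\|_X+\|I(\cdot,0)\|_X\ls\int_0^\infty\rho\|H(\cdot,\rho)\|_X\,d\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_\nu f(\omega)$ be the mean of $f$ over the circle $\{\omega'\in\mathbb S^2:\omega'\cdot\omega=\nu\}$. In polar coordinates, Kirchhoff's formula reads
\begin{equation}\label{rep}
rw(t,r\omega)=-\frac12\iint_D\rho\,M_\nu[F(s,\rho\,\cdot)](\omega)\,ds\,d\rho,\qquad\nu=1-\frac{(u-u')(v-v')}{2r\rho}.
\end{equation}
Integrate the identity $\pa_\nu((1-\nu^2)\pa_\nu M_\nu f)=M_\nu\Delta_\omega f$ from the nearer endpoint of $[-1,1]$. This gives $|\pa_\nu M_\nu f|\le\|\Delta_\omega f\|_{L^\infty}$. In $D$ we have
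\begin{equation}\label{dnu}
\rho|\pa_v\nu|=\frac{(u-u')(v'-u)}{4r^2}\le\frac\rho r,\qquad\rho|\pa_u\nu|=\frac{(v-v')(v-u')}{4r^2}\le1+\frac\rho r.
\end{equation}
Now apply $\pa_u$, $\pa_v$ and $\Omega$ to \eqref{rep}. The three sides of $D$ produce the line integrals, and \eqref{flat1} and \eqref{flat2} follow.

For \eqref{flat3}, note that $D\subset\{|s-u|\le\rho\}$. Also, $r^{-1}\iint_D\rho H\le r^{-1}\int_u^{u+2r}I(v',0)\,dv'$, which is controlled by the Hardy--Littlewood maximal function of $I(\cdot,0)$ at $u$. Both norms $X$ are translation invariant, and the maximal operator is bounded in them. Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{strip}
Let $F$ be supported in $\Sigma_j$, with $H\le\jb\rho^{-2-b}$ for some $b>0$. Put $\tau=\jb{u-j}$. Then $w=0$ for $u<j-2$, and for $0\le\delta\le\min(b,1)$,
\[
|w|+r|\pa w|\ls\tau^{-1-b},\qquad|L(rw)|\ls(\tau+r)^{-1-\delta}\tau^{\delta-b}.
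\]
\end{lemma}

\begin{proof}
On $D\cap\supp H$ we have $\jb\rho\sim\tau+y$, where $y=v'-u\in[0,2r]$. Hence $I(v,r)\ls(\tau+r)^{-1-b}$ and $I(u,0)\ls\tau^{-1-b}$. The third term in \eqref{flat1} is bounded and vanishes unless $|u-j|\le2$. The fourth is $O(\tau^{-1-b})$. The last term in \eqref{flat2} is
\[
\ls r^{-2}\tau\int_0^{2r}y(\tau+y)^{-2-b}\,dy\ls(\tau+r)^{-2}\tau^{1-b}.\qedhere
\]
\end{proof}

Applied to $w_J$ for $|J|\le m+1$, these lemmas bound $\cM_mw$ everywhere, including in $\{r\le1\}$.

\subsection{An estimate that is uniform in time}

\begin{proposition}\label{Linfty}
For $w\in\cC$,
\[
\sup_{t,x}\cM_mw\ls\int_0^\infty\rho\sup_{t,\,|x|=\rho}|(Pw)_{\le m+n}|\,d\rho.
\]
\end{proposition}

\begin{proof}
Assume first that $Z=(\pa,\Omega)$. Fix $0<\delta<\min(\sigma,1)$. Let $[F]_m$ be the sequence
\[
[F]_{m,j}=\sup_{\Sigma_j}\jr^{2+\delta}|F_{\le m}|,\qquad j\in\mathbb Z.
\]

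\emph{Step 1: an $\ell^2$ bound.} We claim that
\begin{equation}\label{l2}
\|[\Box w]_m\|_{\ell^2}\ls\|[Pw]_{m+n}\|_{\ell^2},\qquad w\in\cC.
\end{equation}
Normalise the right side to be $1$, and let $p$ denote various functions with $\|p\|_Y\ls1$. Then $|(Pw)_{\le m+n}|\le\jr^{-2-\delta}p(u)$, which is bounded in $LE^*$. By Lemma \ref{vf} and \eqref{Q}, the vector fields of $\Box w$ are also bounded in $LE^*$.

Let $H_m$ and $I_m$ be the quantities $H$ and $I$ formed from $(\Box w)_{\le m}$. Sobolev embedding in $(t,\omega)$ and Cauchy--Schwarz in $\rho$ give $\int\rho\|H_m(\cdot,\rho)\|_Y\,d\rho\ls1$. By \eqref{flat3} and \eqref{Q}, we get $\|I_m(\cdot,0)\|_Y\ls1$ and
\begin{equation}\label{volt}
H_m(t,r)\ls\jr^{-2-\delta}\big(p(u)+I_{m+n}(v,r)\big).
\end{equation}
Insert this into the definition of $I_m$. Since $I_{m+n}(v,\cdot)$ is nonincreasing,
\[
I_m(v,r)\ls\int_0^\infty\jb y^{-1-\delta}p(u-2y)\,dy+\jr^{-\delta}I_{m+n}(v,r).
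\]
The integral is again of the form $p(u)$. After $\lceil1/\delta\rceil$ repetitions,
\[
I_m(v,r)\ls p(u)+\jr^{-1}q(u+2r),\qquad q=I_{m+n}(\cdot,0).
\]
The square of the last term is $\ls\sum_{k\ge0}\jb k^{-2}q^*(u+k)^2$, so this term is also bounded by some $p(u)$. Now \eqref{volt} gives \eqref{l2}.

\emph{Step 2: off-diagonal decay.} Let $f\in\cC$ be supported in $\Sigma_{j_0}$, with $[f]_{m+n,j_0}\le1$, and let $F=\Box P^{-1}f$. We claim that, uniformly in $j_0$,
\begin{equation}\label{offdiag}
[F]_{m,j}\ls\jb{j-j_0}^{-1-\delta/2}.
\end{equation}
We have $(1+\cT)F=f$, where $\cT=Q\Box^{-1}$. By Lemma \ref{strip} and \eqref{Q},
\[
[\cT G]_{m,j}\ls\jb{j-k}^{-1-\delta}[G]_{m+n,k}\qquad\text{if }\supp G\subset\Sigma_k.
\]
Choose $\beta\in C_c^\infty(-1,1)$ with $\sum_k\beta(\cdot-k)=1$. For $\lambda\ge10$ put
\[
F_k=\beta(\tilde u-k)F,\qquad\chi_i=\beta\Big(\frac{\tilde u-j_0}\lambda-i\Big),\qquad b_{m,i}=\|[\chi_iF]_m\|_{\ell^2}.
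\]
Step 1 gives $b_{m,i}\ls1$. The commutator $[\cT,\chi_i]$ is unchanged if we subtract from $\chi_i$ its value at $\tilde u=k$. Therefore
\[
\big[[\cT,\chi_i]F_k\big]_{m,j}\ls\min\Big(1,\frac{\jb{j-k}}\lambda\Big)\jb{j-k}^{-1-\delta}[F]_{m+n,k}.
\]
The left side vanishes unless $\supp\chi_i$ meets $\Sigma_j$ or $\Sigma_k$.

Consider the block of indices $k$ within $2\lambda$ of $j_0+l\lambda$. If $|l-i|\le10$, Young's inequality bounds the $\ell^2$ operator norm of this block of the matrix by $C\lambda^{-\delta}$. Otherwise only $O(\lambda)$ values of $j$ occur, and the norm is $\ls\lambda(\lambda|l-i|)^{-1-\delta}$. Apply \eqref{l2} to $w=\Box^{-1}(\chi_iF)$, for which $Pw=\chi_if+[\cT,\chi_i]F$. We obtain
\[
b_{m,i}\ls\mathbf 1_{|i|\le1}+\lambda^{-\delta}\sum_l\jb{i-l}^{-1-\delta}b_{m+n,l}.
\]
Iterating $M$ times gives $b_{m,i}\ls\jb i^{-1-\delta}+\lambda^{-M\delta}$. For large $|j-j_0|$, take $\lambda=|j-j_0|^{\delta/4}$ and $M\ge8/\delta^2$. Then $\Sigma_j$ meets $O(1)$ of the sets $\supp\chi_i$, all with $|i|\sim|j-j_0|^{1-\delta/4}$. Since $(1-\delta/4)(1+\delta)\ge1+\delta/2$, this proves \eqref{offdiag}.

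\emph{Step 3: summation.} Suppose that $|f_{\le m+n}|\le\jr^{-2-\delta}$. Summing \eqref{offdiag} over the pieces $\beta(\tilde u-j_0)f$ gives $|(\Box P^{-1}f)_{\le m+3}|\ls\jr^{-2-\delta}$. Hence $\cM_mP^{-1}f\ls1$, by \eqref{flat3} with $X=L^\infty$.

For general $f$, write $P^{-1}f=\Box^{-1}f-P^{-1}Q\Box^{-1}f$. The first term is controlled by \eqref{flat3}. By \eqref{Q}, the second falls under the case just treated.

Finally, suppose that $S\in Z$. We have $PS^kw=(S+2)^kPw+\sum_{l<k}Q_lS^lw$, where each $Q_l$ obeys \eqref{Q} for the family $(\pa,\Omega)$. The result follows by induction on $k$.
\end{proof}

\section{Preliminaries for the iteration: spacetime bounds}\label{s:prelim}

\subsection{Strichartz estimates and multipliers}
We use the following result of Metcalfe and Tataru \cite{MT,MT2}, in the form recorded in \cite[Section 4]{L2}. Let $\tilde P=\pa_\alpha(\mm+k)^{\alpha\beta}\pa_\beta$, with $\|\tilde P-\Box\|$ sufficiently small. Then, on any interval with an endpoint $T_0$,
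\begin{equation}\label{Str}
\|w\|_{\cE}+\|w\|_{L^4L^{12}}+\|w\|_{L^5L^{10}}\ls\|\pa w(T_0)\|_{L^2}+\|\tilde Pw\|_{\cN}.
\end{equation}
Small lower order terms can be absorbed in $LE^*$. On intervals of length at most $2$, the estimate holds uniformly for any $P$ obeying \eqref{H1}, without smallness \cite{Tat2}.

Now let $k$ be arbitrary and $\mathbf g=\mm+k$. For a vector field $X$ and a function $q$, the product $(w^5-\tilde Pw)(Xw+qw)$ is a divergence plus the bulk term
\begin{multline}\label{bulk}
\Big(\mathbf g^{\gamma\beta}\pa_\gamma X^\alpha-\tfrac12X\mathbf g^{\alpha\beta}+(q-\tfrac12\dv X)\mathbf g^{\alpha\beta}\Big)\pa_\alpha w\,\pa_\beta w\\
+\mathbf g^{\alpha\beta}\pa_\alpha q\,w\,\pa_\beta w+(q-\tfrac16\dv X)w^6.
\end{multline}
If $|X|+\jr(|\pa X|+|q|)+\jr^2|\pa q|\ls1$, then the terms containing $k$ are bounded by
\begin{equation}\label{err}
\big(|\pa k|+\jr^{-1}|k|\big)\big(|\pa w|^2+\jr^{-2}w^2\big).
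\end{equation}
The integral of \eqref{err} is $\ls\|\tilde P-\Box\|\,\|w\|_{LE^1}^2$.

For $k=0$, $X=b(r)\pa_r$ and $q=b/r-(\theta-\frac12)b'$, the boundary term is $\int w_t(Xw+qw)\,dx$. After an integration by parts, the bulk term is
\begin{equation}\label{Mor}
\theta b'w_t^2+(1-\theta)b'w_r^2+\Big(\frac br-\theta b'\Big)\frac{|\Omega w|^2}{r^2}-\frac{\Delta q}2w^2+\Big(\frac{2b}{3r}-\Big(\theta-\frac13\Big)b'\Big)w^6.
\end{equation}
The last coefficient is nonnegative if $0\le b'\le b/r$ and $\theta\le1$.

\subsection{The defocusing equation}

\begin{proposition}\label{starLED}
Let $P_0$ be star-shaped, and let $P$ obey \eqref{H1} with $\|P-P_0\|\le\eps(P_0,N)$. Then $P$ satisfies LED of order $N$, and every global solution of $P\phi=\phi^5$ lies in $LE^1$.
\end{proposition}

\begin{proof}
Let $Pw=\mu w^5+f$ with $\mu\in\{0,1\}$, and put $E(t)=\int|\pa w|^2+\mu w^6$. For $R\ge R_1\gg1$, use the multiplier above with $b=r/(r+R)$ and with $\theta$ from \eqref{starineq}. Then
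\[
-\Delta q=\frac{R}{r(r+R)^3}\Big(2+(\theta-\tfrac12)(6b-4)\Big)\gtrsim\frac{R}{r(r+R)^3}.
\]
So \eqref{Mor} is nonnegative, and on $\{r\le R\}$ it is $\gtrsim e_R:=R^{-1}|\pa w|^2+R^{-2}r^{-1}w^2$.

This lower bound on $\{r\le R\}$ persists when we add the terms coming from $P_0-\Box$. Indeed, on $\{R_0\le r\le R\}$ those terms are a small multiple of $e_R$, provided $R_0$ is a large constant. On $\{r\le R_0\}$, the first line of \eqref{bulk} is $R^{-1}$ times the second quadratic form in \eqref{starineq}, up to $O(R^{-2})|\pa w|^2$. The remaining error there is $O(R^{-2})|w||\pa w|$, which is $o(e_R)$ as $R\to\infty$.

On $\{r\ge R\}$, the integral of \eqref{err} is at most $o(1)\sup_{R'\ge R_1}\iint_{r\le R'}e_{R'}$ as $R_1\to\infty$, because $\|P_0-\Box\|<\infty$. Fix $R_1$ large and take the supremum over $R\ge R_1$. The terms from $P-P_0$ are $O(\eps)\|w\|_{LE^1}^2$. So on any interval $[T_0,T]$,
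\[
\|w\|_{LE^1}^2\ls\sup E+\|f\|_\cN\|w\|_\cE.
\]
The multiplier $\pa_t$ has a coercive energy, by the first inequality in \eqref{starineq}. It gives
\[
\sup E\ls E(T_0)+\eps'\|w\|_{LE^1}^2+\|f\|_\cN\|w\|_\cE,\qquad\eps'=\eps+\sum_R\sup_{[T_0,\infty)\times A_R}\jr|\pa_t\tilde h|.
\]
By dominated convergence, $\eps'\ls\eps$ for large $T_0$. The two inequalities then give the nonlinear statement and LED of order $0$. The interval $[0,T_0+1]$ is handled by ordinary energy estimates.

For order $k\le N$, apply the linear estimate to $\pa_t^kw$ on $[T_0,T]$. The top order part of the commutator is $O_k(\eps')\|\pa^kw\|_{LE^1}$ in $LE^*$. The rest is $O(\|\pa^{\le k-1}w\|_{LE^1})$. Here we use \eqref{H1} and the bound $|\pa^j\tilde h|\ls\jr^{-3/2}$ for $j\ge2$, which follows from $|\pa^2\tilde h|\ls\jr^{-2}$ by interpolation on unit balls. Since the spatial part of $P$ is elliptic,
\[
\|\pa^kw\|_\cE\le C(P_0,k)\|\pa_t^kw\|_\cE+C\|\pa^{\le k-1}w\|_\cE+C\|\pa^{\le k-1}f\|_{L^\infty L^2\cap L^2L^2}.
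\]
The last norm is $\ls\|\pa^{\le k}f\|_\cN$, by Sobolev embedding on unit time intervals. We conclude by induction on $k$.
\end{proof}

\begin{proposition}\label{defoc}
Let $P$ obey \eqref{H1} with $\|P-\Box\|<\infty$. If $\phi\in LE^1$ solves $P\phi=\phi^5$, then $\phi\in L^4L^{12}$.
\end{proposition}

\begin{proof}
\emph{Step 1: compact regions.} Fix $R$, and take $R'\gg R$. Since $\phi\in LE^1$, there are times $t_j\in[j-1,j]$ for which the numbers $\eps_j=\|(\phi,\pa\phi)(t_j)\|_{L^2(r\le R')}$ are square summable. Apply finite speed of propagation and the local small data theory. For large $j$, the energy and Strichartz norms of $\phi$ on $[j,j+1]\times\{r\le2R\}$ are $O(\eps_j)$. Hence $\phi\in L^4L^{12}\cap L^5L^{10}$ on $\{r\le2R\}$, and the energy in every ball tends to zero.

Let $w=\chi\phi$, where $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge2R$. Let $k=\chi(2x)\tilde h$. For large $R$, \eqref{Str} applies to $\tilde P=\pa(\mm+k)\pa$, and
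\[
\tilde Pw=w^5+f,\qquad f=(\chi-\chi^5)\phi^5+[\tilde P,\chi]\phi-\chi(B^\alpha\pa_\alpha\phi+V\phi)\in\cN.
\]

\emph{Step 2: decay of the potential energy.} Let $\mathbf e=\frac12|\pa w|^2+\frac16w^6$ and $E(t)=\int\mathbf e\,dx$. The energy identity gives $\sup_{[0,T]}E\ls1+\sup_{[0,T]}E^{1/2}$, so $E$ is bounded. Thus both \eqref{err} and $|f|(|\pa w|+|w|/\jr)$ are integrable in spacetime. Moreover $\int|k||\pa w|^2dx\to0$, by Step 1.

It follows that $E(t)$ has a limit $E_\infty$. It also follows that, for multipliers as in \eqref{err}, the flat identities hold on $[T_0,T]$ up to errors $o_{T_0}(1)$. These errors tend to zero as $T_0\to\infty$, uniformly in $T$.

Fix $\gamma>0$. First take $X=\beta((r-t)/T)\pa_t$ and $q=0$, where $\beta$ increases from $0$ on $(-\infty,\gamma/2]$ to $1$ on $[\gamma,\infty)$. The flat bulk term has the favourable sign, so
\[
\sup_{T_0\le t\le T}\int_{r\ge(1+\gamma)T}\mathbf e(t)\,dx\le\int_{r\ge\gamma T/2}\mathbf e(T_0)\,dx+o_{T_0}(1).
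\]
Next use \eqref{Mor} with $\theta=\frac12$ and $b=b_1(r/T)$. Here $b_1$ is concave and nondecreasing, $b_1(s)=s$ for $s\le1+\gamma$, and $b_1\le1+2\gamma$. Now $\Delta q=b''/r$, so \eqref{Mor} is nonnegative. It is at least $\mathbf e/T$ for $r\le(1+\gamma)T$. Since $\|w_r+w/r\|_{L^2}=\|w_r\|_{L^2}$,
\[
\frac1T\int_{T_0}^T\!\!\int_{r\le(1+\gamma)T}\mathbf e\le\frac{1+2\gamma}2\|\pa w(T)\|_{L^2}^2+\int b\,\Big|w_t\Big(w_r+\frac wr\Big)\Big|(T_0)\,dx+o_{T_0}(1).
\]
Let $T\to\infty$, then $T_0\to\infty$, then $\gamma\to0$. We get $E_\infty\le\liminf\frac12\|\pa w(T)\|_{L^2}^2$, which means that $\|w(T)\|_{L^6}\to0$.

\emph{Step 3: conclusion.} On $[T_0,T]$, \eqref{Str} gives $\|w\|_{L^4L^{12}}\ls1+\|w\|_{L^\infty L^6}\|w\|_{L^4L^{12}}^4$. For large $T_0$, continuity in $T$ gives a uniform bound.
\end{proof}

\subsection{The focusing equation}
In this subsection $\mathcal X=L^5L^{10}$. By H\"older's inequality,
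\begin{equation}\label{interp}
\|w\|_{\mathcal X}\le\|w\|_{L^\infty L^6}^{1/5}\|w\|_{L^4L^{12}}^{4/5}.
\end{equation}
We use the theorem of Kenig and Merle \cite[Theorem 1.1 and Section 7]{KM}. It states that a solution of $\Box U=-U^5$ with data obeying \eqref{below} is global, scatters in both time directions, and has Strichartz norms at most $C(e)$.

A \emph{frame} is a sequence of maps
\[
G_iw(t,x)=\lambda_i^{-1/2}w\Big(\frac{t-t_i}{\lambda_i},\frac{x-x_i}{\lambda_i}\Big),\qquad t_i\ge0.
\]

\begin{lemma}\label{approx}
Let $\tilde P_i=\pa(\mm+k_i)\pa$, with $\eps_i=\|\tilde P_i-\Box\|\to0$. Let $z$ be a free wave with $C_c^\infty$ data, and let $(G_i)$ be a frame. Let $z_i$ solve $\tilde P_iz_i=0$ on $t\ge0$, with the same data as $G_iz$ at time $t_i$. Then $z_i-G_iz\to0$ in $L^\infty L^6\cap\mathcal X$.
\end{lemma}

\begin{proof}
On $\{|t-t_i|\le M\lambda_i\}$, Hardy's inequality gives $\|\tilde P_iG_iz\|_{L^1L^2}\ls M\eps_i$. So the difference tends to zero there in energy. By \eqref{Str} and \eqref{interp}, it remains to prove
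\begin{equation}\label{ext}
\|z_i(t)\|_{L^6}^3\ls\gamma:=\eps_i+\lambda_i/|t-t_i|\qquad\text{when }\gamma\le1.
\end{equation}
The same bound then holds for $G_iz$, by taking $k_i=0$.

Suppose that $t>t_i$; the other case is symmetric. Put $y=x-x_i$. The function $z_i(t)$ is supported in $|y|\le\varrho:=C\lambda_i+(1+C\eps_i)(t-t_i)$. Use the multiplier $y\cdot\nabla+1$ on $[t_i,t]$. Its flat bulk term is $\frac12|\pa z_i|^2$. By \eqref{Str}, the terms containing $k_i$ contribute $O(\eps_i\varrho)$, and the energy is constant up to $O(\eps_i)$. So at time $t$,
\[
\frac\varrho2\|\pa z_i\|_2^2-O(\gamma\varrho)\le-\int\pa_tz_i\,(y\cdot\nabla z_i+z_i)\le\frac\varrho2\|\pa_tz_i\|_2^2+\frac{\|y\cdot\nabla z_i\|_2^2-2\|z_i\|_2^2}{2\varrho}.
\]
Therefore
\[
\int|\nabla z_i|^2-\varrho^{-2}|y\cdot\nabla z_i|^2+2\varrho^{-2}z_i^2\,dx\ls\gamma.
\]
The left side controls $z_i/\varrho$, the angular gradient in $y$, and the full gradient on $\{|y|\le\varrho/2\}$. On that ball, use Sobolev's inequality. On the remaining annulus, use the inequality $\|f\|_6^3\ls\prod_{j=1}^3\|\pa_jf\|_2$ in polar coordinate patches. This gives \eqref{ext}.
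\end{proof}

\begin{proposition}\label{foc}
For each $e>0$ there are $\eps>0$ and $J<\infty$ with the following property. If $\|P-\Box\|\le\eps$, $P\phi=-\phi^5$ on $[0,T]$, and \eqref{below} holds, then $\|\phi\|_{\mathcal X[0,T]}^5\le J$.
\end{proposition}

\begin{proof}
Suppose that an integer $J$ fails for every $\eps$. Then there are operators $P_i$ with $\|P_i-\Box\|\to0$, and solutions $\phi_i$ obeying \eqref{below}, with $\|\phi_i\|_{\mathcal X[0,T_i]}^5=J$. We shall bound $J$ in terms of $e$. We pass to subsequences freely, and the constants $c,C$ are independent of $J$.

Let $\tilde P_i$ be $P_i$ without the terms $B$ and $V$. By \eqref{Str}, $\phi_i$ is bounded in $\cE$. So $\tilde P_i\phi_i+\phi_i^5\to0$ in $LE^*$, and $E_-$ is conserved up to $o(1)$. By the sharp Sobolev inequality and continuity in time, we have on $[0,T_i]$
\begin{equation}\label{trap}
E_-(\phi_i,\pa_t\phi_i)\le E_-(W,0)-e/2,\quad\|\nabla\phi_i\|_2\le\|\nabla W\|_2-c,\quad\|\pa\phi_i\|_2\le C.
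\end{equation}

\emph{Step 1: bubbles.} Split $[0,T_i]$ into $J$ intervals $I$ with $\|\phi_i\|_{\mathcal X(I)}=1$. On each, \eqref{Str} gives $\|\phi_i\|_{L^4L^{12}}\le C$. By Bernstein's inequality, the frequencies below $c/|I|$ contribute at most $\frac12$ to the $\mathcal X(I)$ norm. To the remaining part apply \eqref{interp} and the refined Sobolev inequality
\[
\|f\|_6\ls\|\nabla f\|_2^{1/3}\sup_\lambda\big(\lambda^{1/2}\|\Pi_{1/\lambda}f\|_\infty\big)^{2/3},
\]
where $\Pi$ denotes the Littlewood--Paley projections. We find $\lambda_i\le C|I|$ and $x_i$ such that $\lambda_i^{1/2}|\Pi_{1/\lambda_i}\phi_i(t,x_i)|\ge c$ at some time $t\in I$. The time derivative of this quantity is $O(1/\lambda_i)$. So, with a smaller $c$, the bound holds on an interval $[t_i,t_i+c\lambda_i]\subset I$. This defines $J$ frames.

Fix one of them. In the rescaled equation, the perturbation of the metric tends to zero uniformly. The lower order terms tend to zero in $L^\infty\dot H^{-1}$, by Hardy's inequality. The equation also bounds $\pa_t(g^{0\beta}\pa_\beta\phi_i)$ in $L^\infty\dot H^{-1}$. Hence $G_i^{-1}\phi_i$ converges to a limit $U$, weakly in the energy space at each time of the limiting interval, and strongly in $L^5_{loc}$. The limit lies in $\mathcal X$, solves $\Box U=-U^5$, and has $\|U\|_{\mathcal X[0,c]}\ge c$.

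The remainder $G_i^{-1}\phi_i-U$ eventually has gradient norm below $\|\nabla W\|_2$, and so has nonnegative energy. By the Brezis--Lieb lemma, $U$ obeys \eqref{trap}. Thus $U$ extends to a global scattering solution with $\|U\|_{\mathcal X(\R)}\le C$. By the small data theory, $\|\pa U(t)\|_2\ge c$ for all $t$.

For two frames, we may assume that $G_i^{-1}G_i'$ either converges to a fixed translation and dilation, or tends weakly to zero. In the first case we call the frames equivalent. Equivalent frames give the same $U$ up to symmetries, and they mark disjoint time intervals on each of which $\|U\|_{\mathcal X}\ge c$. So each class has at most $C$ members, and there are at least $J/C$ classes.

\emph{Step 2: each class is visible in the initial data.} Fix a class and a number $\gamma>0$. If $t_i/\lambda_i$ is bounded, pass to an equivalent frame with $t_i=0$. Otherwise, replace $t_i$ by $t_i-M\lambda_i$ with $M$ large. Choose a free wave $z$ with $C_c^\infty$ data close to the normalised data of $U$ at time $0$, so that
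\[
\|\pa z(0)\|_2=1,\qquad\jb{\pa U(0),\pa z(0)}_{L^2}\ge c.
\]
In the second case, scattering lets us arrange that $z$ has norm at most $\gamma$ in $L^\infty L^6\cap\mathcal X$ on $(-\infty,0]$.

Let $z_i$ be as in Lemma \ref{approx}. The polarised energy identity gives
\[
\jb{\pa\phi_i,\pa z_i}\Big|_0^{t_i}=\int_0^{t_i}\!\!\int\phi_i^5\pa_tz_i+o(1)=\int\phi_i^5z_i\,\Big|_0^{t_i}-5\int_0^{t_i}\!\!\int\phi_i^4\,\pa_t\phi_i\,z_i+o(1).
\]
By H\"older's inequality and Lemma \ref{approx}, the right side is at most $CJ^{4/5}\gamma+o(1)$ in absolute value. For small $\gamma$ and large $i$, we conclude that $\jb{\pa\phi_i(0),\pa z_i(0)}\ge c/2$. Also $\|\pa z_i(0)\|_2\to1$.

\emph{Step 3: orthogonality.} Let $z_i$ and $z_i'$ belong to different classes. By Lemma \ref{approx}, the weak limit of $G_i^{-1}z_i'$ is that of $G_i^{-1}G_i'z'$, which is zero. As in Step 1, the convergence is weak in the energy space at time $0$. Hence $\jb{\pa z_i,\pa z_i'}(t_i)\to0$. This pairing is constant in time up to $o(1)$, so the vectors $\pa z_i(0)$ of the different classes are asymptotically orthonormal. By Bessel's inequality and Step 2, there are at most $C$ classes. Thus $J\le C(e)$.
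\end{proof}

\subsection{Vector fields and an initial decay rate}

\begin{proposition}\label{higher}
Let $P$ satisfy \eqref{H1} and LED of order $N$. Let $\phi$ solve \eqref{eq} with \eqref{data}. Suppose that $\phi\in L^4L^{12}$ on its maximal interval, or that $\|\pa\phi_{\le1}(0)\|_2$ is small. Then $\phi$ is global, and for $0<\delta<\min(\sigma,\frac12)$,
\[
\phi_{\le N}\in\cE,\qquad\phi_{\le N-1}\in L^4L^{12},\qquad|\phi_{\le N-3}|\ls\jr^{-1/2-\delta}.
\]
\end{proposition}

\begin{proof}
Let $\nu_m(T)=\|(\phi^5)_{\le m}\|_{L^1L^2[0,T]}$ and $a_m=\|\pa\phi_{\le m}(0)\|_2\ls A$. Terms with a negative index are omitted below. Lemma \ref{vf}, the flat case of \eqref{Str}, and \eqref{Q} give
\begin{equation}\label{nu}
\|\phi_{\le m}\|_{\cE[0,T]}+\|\phi_{\le m-1}\|_{L^4L^{12}[0,T]}\ls a_m+\nu_m(T).
\end{equation}
In particular $\nu_1\ls(a_1+\nu_1)^5$. If $a_1$ is small, continuity in $T$ gives $\phi\in L^4L^{12}$.

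Now assume that $\phi\in L^4L^{12}$. The product rule gives
\[
|(\phi^5)_{\le m}|\ls|\phi_{\le m/3}|^3\big(|\phi||\phi_{\le m}|+|\phi_{\le m-1}|^2\big).
\]
Placing four factors in $L^4L^{12}$ and one in $L^\infty L^6$, we get
\[
\nu_m(T)-\nu_m(T')\ls\|\phi_{\le m/3}\|_{L^4L^{12}[T',T]}^3\big(\|\phi\|_{L^4L^{12}}+\|\phi_{\le m-1}\|_\cE\big)\big(a_m+\nu_m(T)\big).
\]
We induct on $m$. Since $\lfloor m/3\rfloor\le\max(m-2,0)$, the norms on the right are finite by the previous step. Divide the time axis into finitely many intervals on which the first factor is small. This bounds $\nu_m$, and \eqref{nu} gives the first two claims and global existence.

For the last claim we use the trace inequality
\[
\sup_r\,r^{3/2-s}\|f(r\,\cdot)\|_{L^2(\mathbb S^2)}\ls\|f\|_{\dot H^s},\qquad\tfrac12<s<\tfrac32.
\]
Apply it with $s=\frac12+\delta$ to the spacetime Fourier transform of a function $F$. By Plancherel's theorem,
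\[
\Big\|\int e^{\pm it|D|}F(t)\,dt\Big\|_{\dot H^{-\delta}}\ls\|r^{1/2+\delta}F\|_{L^2_{t,x}}.
\]
For $F=\mathbf 1_{[0,T]}(Q\phi)_{\le N-1}$, the right side is bounded uniformly in $T$, by \eqref{Q}.

Let $\frac1a=\frac12+\frac\delta3$ and $\frac1b=\frac16+\frac\delta3$, so that $L^a\subset\dot H^{-\delta}$ and $\dot H^{1-\delta}\subset L^b$. By \eqref{data}, $\pa\phi_{\le N}(0)\in L^a$. Duhamel's formula for $\Box$ shows that $y(t)=\|\phi_{\le N-1}(t)\|_{\dot H^{1-\delta}}$ is locally bounded, since $\phi_{\le N-1}$ is bounded in $L^6\cap L^\infty$. It also gives
\[
y(t)\ls1+\int_0^t\|\phi_{\le N-1}(s)\|_{L^{12}}^4\,y(s)\,ds.
\]
By Gronwall's inequality, $y$ is bounded. The trace inequality with $s=1-\delta$ and Sobolev embedding on the sphere finish the proof.
\end{proof}

\subsection{Reduction to a linear problem}
Sections \ref{s:ext} and \ref{s:int} prove the following.

\begin{proposition}\label{linear}
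Let $P$ satisfy \eqref{H1}, \eqref{H2} and LED of order $N$, and let $0<\eta\le1+\sigma$. If $P\phi=0$ and \eqref{data} holds, then so does \eqref{decay}. Only finitely many vector fields of the coefficients are used.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We start with part (3). The case $\mu=0$ of (b) is Proposition \ref{linear}. Let $\phi$ be as in Proposition \ref{higher}, and put $P'=P-\mu\phi^4$, so that $P'\phi=0$. We have
\[
\|\pa^{\le k}(\phi^4w)(t)\|_2\ls\|\phi_{\le k}(t)\|_{12}^4\|\pa\pa^{\le k}w(t)\|_2.
\]
By \eqref{LED} and Gronwall's inequality, $P'$ satisfies LED of order $N-1$.

Moreover $\phi^4\in S^Z(\jr^{-2-4\delta})$. So Proposition \ref{linear} applies to $P'$, with $\min(\sigma,4\delta)$ and $\min(\eta,1)$ in place of $\sigma$ and $\eta$. It gives $\phi^4\in S^Z(\jr^{-4})$. A second application, with $\kappa$ in place of $\sigma$, gives \eqref{decay}. Conversely, \eqref{decay} implies $\|\phi(t)\|_{12}\ls\jb t^{-3/4}$, so that $\phi\in L^4L^{12}$. This proves (a) and (b). Part (c) follows from (a) and Propositions \ref{defoc} and \ref{higher}.

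Part (1) follows from part (3) and Proposition \ref{starLED}. In part (2), Proposition \ref{starLED} with $P_0=\Box$ gives LED. Proposition \ref{foc} and \eqref{Str} give $\phi\in L^4L^{12}$ on the maximal interval. So $\phi$ is global by Proposition \ref{higher}, and part (3) applies.
\end{proof}

\section{The iteration in $\{u<-1\}$}\label{s:ext}

Let $\phi$ be as in Proposition \ref{linear}, with $A=1$. Lemma \ref{vf} and Sobolev embedding in $(r,\omega)$ give
\begin{equation}\label{start}
\cM_m\phi\ls\|\pa\phi_{\le m+3}\|_{L^\infty L^2}\ls1.
\end{equation}

\begin{lemma}\label{exterior}
For $u\le-1$ we have $\cM_m\phi\ls\ju^{-1-\eta}$.
\end{lemma}

\begin{proof}
Suppose that $|\Omega^{\le2}f|\ls\jr^{-2-\eta}$. As in \eqref{rep}, with $s=0$,
\[
r\cK(t)f=\frac12\int_{|u|}^v\rho M_\nu[f(\rho\,\cdot)]\,d\rho.
\]
Here $\rho\le v\le2r$, so \eqref{dnu} gives $r|\pa\cK f|\ls\ju^{-1-\eta}$. The first derivatives of a free wave with data $(w_0,w_1)$ are sums of terms $\pa\cK f$, with $f\in\{w_1,\pa_iw_0\}$. The wave itself is recovered by integrating in $t\le r$. Hence the free waves with the data of $\phi_{\le m}$ obey the required bound.

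Let $M_m(U)=\sup_{u\le-U}\cM_m\phi$. The past of $\{u\le-U\}$ stays in that set, and there $r\ge U$. By \eqref{flat3} and \eqref{Q},
\[
M_m(U)\ls U^{-1-\eta}+U^{-\sigma}M_{m+n}(U).
\]
Starting from \eqref{start}, finitely many repetitions give the claim.
\end{proof}

\section{The iteration in $\{u>1\}$}\label{s:int}

For $-1\le a\le\eta$, let $\varpi_a(u)=\ju^{-a}$ if $u\ge0$, and $\varpi_a(u)=\ju^{-\eta}$ if $u<0$. Let $(D_a)$ denote the three bounds
\[
\cM_m\phi\ls\frac{\varpi_a}{\ju},\qquad|\phi_{\le m}|\ls\frac{\varpi_a}{\jv},\qquad|L(r\phi_{\le m})|\ls\frac{\varpi_a}r\ \text{ in }\cW.
\]
Proposition \ref{linear} follows from $(D_\eta)$.

We first check $(D_{-1})$. The first bound is \eqref{start} and Lemma \ref{exterior}. Integrating $\pa_t\phi_{\le m}$ from $t=0$ gives $|\phi_{\le m}|\ls\varpi_{-1}/\jr$. Together with the first bound, this gives the second. For the third, integrate $|\Lb L(r\phi_{\le m})|\ls r^{-1}\cM_{m+2}\phi$ along an incoming ray from $t=0$. Along such a ray the radius stays comparable to $r$.

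Fix $0<\delta<\min(\sigma,\eta,1)$. It now suffices to prove the following.

\begin{lemma}
If $(D_a)$ holds at order $m+n$, then $(D_{a'})$ holds at order $m$, where $a'=\min(a+\delta,\eta)$.
\end{lemma}

\begin{proof}
Write $\varpi=\varpi_a$. Only large positive $u$ needs attention.

\emph{Step 1: a correction in the wave zone.} In $\cW$ we have
\[
Q\phi=\pa_\alpha G^\alpha+S^Z(r^{-3-\sigma}\varpi),\qquad G^\alpha=h^{\alpha\beta}\pa_\beta\phi+B^\alpha\phi.
\]
By $(D_a)$, $\pa\phi\in S^Z(r^{-1}\ju^{-1}\varpi)$ and $L\phi,L\pa\phi\in S^Z(r^{-2}\varpi)$ there. With \eqref{H1} and \eqref{H2}, this gives
\[
G\in S^Z(r^{-2-\sigma}\varpi),\qquad\pa G\in S^Z(r^{-2-\sigma}\ju^{-1}\varpi),\qquad LG\in S^Z(r^{-3-\sigma}\varpi).
\]
Express the divergence in terms of $L$, $\Lb$ and $\Omega$. With $G_1=\frac12(G^0-x_iG^i/r)$, we find
\[
Q\phi=r^{-1}\Lb(rG_1)+S^Z(r^{-3-\sigma}\varpi).
\]
Outgoing rays stay in $\cW$, so in $\cW$ we may define
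\[
K(t,r\omega)=\int_0^\infty(rG_1)\big(t+y,(r+y)\omega\big)\,dy.
\]
This integration commutes with $\pa_t$, $\pa_r$ and $\Omega$, and it turns $S$ into $S+1$. Hence
\[
LK=-rG_1,\qquad K\in S^Z(r^{-\sigma}\varpi),\qquad\pa K\in S^Z(r^{-\sigma}\ju^{-1}\varpi).
\]
It follows that $\Box(K/r)=Q\phi+S^Z(r^{-3-\sigma}\varpi)$.

Let $\zeta$ be a cutoff in $\ju/r$, supported in $\cW$ and equal to $1$ for $\ju\le r/4$. Let $\vartheta$ be a cutoff in $t/\jr$, equal to $0$ for $t\le\jr/8$ and to $1$ for $t\ge\jr/4$. Then $\vartheta=1$ on $\cW\cup\{u\ge1\}$. The function $w=\vartheta\phi+\zeta K/r$ has zero data, and $\Box w=F_1+F_2$, where
\[
F_1\in S^Z(\jr^{-2-\sigma}\jv^{-1}\varpi),\qquad F_2=[\Box,\vartheta]\phi\in S^Z(\jr^{-3-\eta}),\qquad\supp F_2\subset\{u\le1\}.
\]
For $F_1$ we used \eqref{Q} and the fact that $\ju\sim\jv$ wherever $\zeta\ne1$.

\emph{Step 2: the outgoing derivative.} We claim that
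\begin{equation}\label{Lpsi}
|L(r\phi_{\le m})|\ls\jr^{-\delta}\jv^{-1}u^{\delta-a'},\qquad u\ge1.
\end{equation}
The term $\zeta K/r$ contributes $O(r^{-1-\sigma}u^{-a})$ in $\cW$, which is acceptable. For $w$, first commute with $Z^J$. Then cut the sources into pieces supported in the strips $\Sigma_j$, $j\le u+2$, and apply Lemma \ref{strip}.

For $F_2$, take $b=1+\eta$. Its contribution is
\[
\ls\jv^{-1-\delta}\sum_{j\le2}\jb{u-j}^{\delta-1-\eta}\ls\jv^{-1-\delta}u^{\delta-\eta}.
\]
For the pieces of $F_1$ with $j\le u/2$, take $b=1+\sigma$. They contribute
\[
\ls\jv^{-1-\delta}\sum_{j\le u/2}(u+|j|)^{\delta-1-\sigma}\varpi(j)\ls\jv^{-1-\delta}u^{\delta-a'},
\]
because $a'\le\eta\le1+\sigma$ and $a'<a+\sigma$.

For the $O(u)$ pieces with $j>u/2$, take $b=\delta$, and use $\jv^{-1}\varpi\ls u^{-1-a}$ on their supports. They contribute
\[
\ls u^{-1-a}\sum_j(\jb{u-j}+r)^{-1-\delta}\ls u^{-1-a}\min\big(\jr^{-\delta},u\jr^{-1-\delta}\big)\ls\jr^{-\delta}\jv^{-1}u^{-a}.
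\]
This proves \eqref{Lpsi}, and with it the third bound of $(D_{a'})$.

\emph{Step 3: conversion to decay of $\phi$.} Let $\chi\in C_c^\infty(\frac12,4)$ equal $1$ on $[1,2]$, and put $\chi_U=\chi(\tilde u/U)$ for $U\ge2$. A direct computation gives, for $r\ge1$,
\[
[\Box,\chi_U]\phi=-\frac2{Ur}\chi'(\tilde u/U)\,L(r\phi)+U^{-1}S^Z(\jr^{-2})\,\phi_{\le1}.
\]
For $r\le1$, the whole commutator has the form of the last term. Also $[Q,\chi_U]\phi\in U^{-1}S^Z(\jr^{-1-\sigma})\phi_{\le1}$, since $\chi_U$ commutes with $\Delta_\omega$. By \eqref{Lpsi} and $(D_a)$,
\[
|(P(\chi_U\phi))_{\le m+n}|\ls U^{\delta-1-a'}\jr^{-1-\delta}(U+r)^{-1}.
\]
Since $\int_0^\infty\jb\rho^{-\delta}(U+\rho)^{-1}d\rho\ls U^{-\delta}$, Proposition \ref{Linfty} gives $\cM_m\phi\ls u^{-1-a'}$. This is the first bound of $(D_{a'})$.

The second bound follows at once when $r\le u$. When $r>u$, integrate \eqref{Lpsi} along the outgoing ray from radius $u$. This gives $r|\phi_{\le m}|\ls u^{-a'}$.
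\end{proof}

This completes the proofs of Proposition \ref{linear} and Theorem \ref{main}.

\section{Defocusing solutions that do not decay}\label{s:counter}

Both examples use the following observation. Suppose that $P_1\phi=\phi^5+F$, and that on $\supp F$ the function $\phi$ is bounded away from zero and $\phi F\ge0$. Then $\phi$ solves the defocusing equation for $P=k^{-1}P_1$, where $k=1+F/\phi^5\ge1$. If $k$ is bounded with all its derivatives, then $P$ satisfies the same LED estimates as $P_1$.

\begin{proof}[Proof of Theorem \ref{counter}(1)]
Let $f\ge0$ be smooth, with $\{f>0\}=\{\frac12<r<1\}$, and let $\tau=9/8$. Every sphere of radius $\tau$ centred in $\supp f$ meets $\{r=\frac34\}$. So Kirchhoff's formula gives, on $\supp f$,
\[
\cK(\tau)f\ge c>0,\qquad|\cK(t)f|\ls t,\qquad\cK(t)f=0\ \text{ for }t\ge2.
\]
Let $\beta\ge0$ be a bump of integral one, supported in $[-\gamma,\gamma]$ with $\gamma$ small. Put
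\[
F=\sum_{j\ge0}(-1)^j\beta(t-j\tau)f(x),\qquad w=\Box^{-1}F=-\int_{-\infty}^t\cK(t-s)F(s)\,ds.
\]
Consider $w$ on the support of the $j$th term of $F$, where $j\ge1$. That term contributes $O(\gamma)$. The preceding term contributes $(-1)^j\cK(\tau)f+O(\gamma)$. The other terms contribute nothing. Thus $(-1)^jw\ge c/2$ there.

We have $\sup\jr|\Box^{-1}G|\ls\sup\jr^5|G|$. For small $\eps$, the contraction principle therefore gives a solution of $\phi=\eps w+\Box^{-1}\phi^5$ with $|\phi-\eps w|\ls\eps^5\jr^{-1}$. It is smooth, and compactly supported at each time. Differentiate the equation and absorb the term $5\phi^4\pa^\alpha\phi$. By induction, $|\pa^\alpha\phi|\ls_\alpha\jr^{-1}$.

Set $k=1+\eps F/\phi^5$ on $\supp F$ and $k=1$ elsewhere, and take $t=\tau/2$ as the initial time. Then $k^{-1}\Box\phi=\phi^5$, and $|\phi(j\tau,x)|\gtrsim\eps$ on $\supp f$ for all $j\ge1$.
\end{proof}

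\begin{proof}[Proof of Theorem \ref{counter}(2)]
The idea is to let an angle play the role of time, inside a region that no signal can enter.

\emph{The operator.} Let $B_R$ denote the open ball of radius $R$. Embed a solid torus $\Theta=\{(\varphi,y)\in\mathbb S^1\times\R^2:|y|\le1\}$ in $B_1$. Choose a Riemannian metric $\gamma$ and a vector field $X$, Euclidean and zero respectively outside a compact subset of $B_1$, such that
\[
\gamma=d\varphi^2+dy^2,\qquad X=\sqrt2\,\pa_\varphi+2y\cdot\pa_y\qquad\text{on }\Theta.
\]
Take radial functions $\chi,\psi\ge0$ in $C_c^\infty$ with the following properties:
\begin{itemize}
\item $\chi=1$ on $B_1$, and $\{\chi>0\}=B_2$;
\item $\psi=1$ on $\Theta$, $\psi>0$ on $\overline{B_2}$, and $(r\psi)'\le0$ for $r\ge1$.
\end{itemize}
With $\mathcal D=\pa_t+X$ and large constants $\lambda$ and $\Lambda\ge\lambda^2$, put
\[
P_1=-\mathcal D^2+\Delta_\gamma-2\lambda\chi\mathcal D-\Lambda\psi.
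\]

\emph{Local energy decay.} Multiply $-P_1w$ by $\mathcal Dw+\lambda\chi w$, and integrate with the volume form of $\gamma$. Note that $\mathcal D\chi=0$. The energy is
\[
\frac12\int\tfrac12(\mathcal Dw)^2+\tfrac12(\mathcal Dw+2\lambda\chi w)^2+|\nabla w|_\gamma^2+\Lambda\psi w^2,
\]
and the bulk term is
\begin{equation}\label{damp}
\lambda\chi\big((\mathcal Dw)^2+|\nabla w|_\gamma^2+\Lambda\psi w^2\big)-\tfrac\lambda2(\Delta\chi)w^2+O\big(\mathbf 1_{B_1}(|\pa w|^2+\Lambda w^2)\big).
\end{equation}
The last term is absorbed for large $\lambda$.

Add the multiplier $\eps b(\pa_r+1/r)w$, where $b=\frac r{r+1}+\frac r{r+R}$ and $\eps=c/\lambda$. By \eqref{Mor}, its flat part controls $\eps$ times the $LE^1$ density on $B_2\cup A_R$. The other terms are treated as follows.
\begin{itemize}
\item In $B_1$, the errors from $\gamma$, $X$ and $\psi$ have the form of the last term in \eqref{damp}.
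\item For $r\ge1$, the potential contributes $-\frac\eps2\Lambda(b\psi)'w^2$. This is nonnegative, since $b/r$ and $r\psi$ are nonincreasing.
\item The damping contributes at most $\frac\lambda4\chi(\mathcal Dw)^2+C\eps^2\lambda\mathbf 1_{B_2}(|\pa w|^2+w^2)$. This is absorbed for small $c$.
\item By Dini's theorem, $(\Delta\chi-\Lambda\chi\psi)_+\to0$ uniformly as $\Lambda\to\infty$. So the middle term of \eqref{damp} is absorbed for large $\Lambda$.
\end{itemize}
Consequently, if $P_1w=f+f_1$ with $f_1$ supported in $B_1$, then
\[
\lambda\iint_{B_1}(|\pa w|^2+\lambda^2w^2)+c_\lambda\|w\|_\cE^2\le C_{\lambda,\Lambda}\big(\|\pa w(0)\|_2^2+\|f\|_\cN^2\big)+\frac C\lambda\|f_1\|_{L^2_{t,x}}^2,
\]
where $C$ is independent of $\lambda$ and $\Lambda$.

Apply this to $\pa^\alpha w$ with $|\alpha|\le N$. The top order part of the commutator is supported in $B_1$, and its coefficients are independent of $\lambda$ and $\Lambda$. We treat it as $f_1$, and absorb it by taking $\lambda$ large in terms of $N$. The rest of the commutator is controlled in $LE^*$ by induction. So $P_1$ satisfies LED of order $N$.

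\emph{The solution.} Let $\beta\ne0$ be smooth and even, with $\beta(s+\pi)=-\beta(s)$. Suppose that on $[-\frac\pi2,\frac\pi2]$ it is nonnegative and supported in $[-1,1]$. The operator $d^2/ds^2$ is invertible on $\pi$-antiperiodic functions. The antiperiodic solution of $\Psi_0''=-\beta$ is even, so it vanishes at $\pm\frac\pi2$. It is positive in between, by concavity.

For a large integer $j$, the implicit function theorem gives an antiperiodic solution $\Psi$, close to $\Psi_0$, of
\[
\Psi''+2\sqrt2\,\lambda j^{-1}\Psi'+j^{-2}(\Lambda\Psi+\Psi^5)=-\beta.
\]
Then $\Phi=\Psi(j\varphi)$ satisfies $P_1\Phi=k\Phi^5$ on $\Theta$, where $k=1+j^2(\beta/\Psi^5)(j\varphi)$ is smooth and at least $1$. Extend $k$ to a smooth positive function on $\R^3$ that equals $1$ outside $B_1$, and let $P=k^{-1}P_1$.

Take $\phi_1=0$, and let $\phi_0\in C_c^\infty$ equal $\Phi$ on $\Theta$. On $\pa\Theta$, the outward normal component of $X$ is $2$, while waves travel at speed $1$ relative to $X$. So $\R_+\times\pa\Theta$ is spacelike, and future causal curves cross it outwards. By uniqueness in domains of dependence, $\phi(t)=\Phi$ on $\Theta$ for all $t$.
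\end{proof}

\end{document}
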